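\documentclass[letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\power}{\mathcal{P}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\funcs}[2]{{}^{#1}#2}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\begin{document}
\title{Joint diamonds and Laver diamonds from labelled trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Short proofs are given of two theorems of Habi\v{c} on joint guessing. The first is that \(\diamondsuit_\kappa\) is equivalent to the existence of a joint \(\diamondsuit_\kappa\)-sequence of length \(2^\kappa\), and of a \(\diamondsuit_\kappa\)-tree. We define the tree and the required normal filters directly from a single diamond sequence. The second is that any \(\theta\)-supercompact cardinal \(\kappa\) carries a joint Laver sequence of length \(2^\kappa\) in a forcing extension. We obtain this from a product of three posets, with no Menas function, master conditions or counting of dense sets.
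\end{abstract}

\maketitle

\section{Introduction}

Laver~\cite{Laver} showed that a supercompact cardinal \(\kappa\) carries a function \(\ell\) for which \(j(\ell)(\kappa)\) can be made any set at all by a suitable choice of the embedding \(j\). Gitik and Shelah~\cite{GitikShelah} and Corazza~\cite{Corazza} found such functions for other large cardinals, and Hamkins~\cite{HamkinsDiamond} studied them systematically as strong forms of Jensen's \(\diamondsuit_\kappa\). Habi\v{c}~\cite{Habic,HabicThesis} asked how many guessing functions can operate at once. He called a family \emph{joint} if, however a target is assigned to each member, all the guesses can be made correct by one embedding or, for ordinary diamonds, modulo one normal filter.

This paper gives simpler proofs of two theorems of~\cite{Habic}. One is the main result on ordinary diamonds, that \(\diamondsuit_\kappa\) implies all of its joint versions \cite[Theorem~66]{Habic}. The other is the basic equiconsistency result, that a joint Laver sequence of length \(2^\kappa\) can be forced for any \(\theta\)-supercompact cardinal \(\kappa\) \cite[Theorem~8]{Habic}. We know of no proofs of either apart from those in \cite{Habic,HabicThesis}. We use no result of those works, and we do not revisit their separation theorems or their treatment of strong cardinals.

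In both proofs the joint sequence is read off the branches of a labelled binary tree, as explained in Section~\ref{sec:defs}. Section~\ref{sec:sc} proves the forcing theorem. The original argument forces an instance of GCH, constructs a Menas function, and lifts an embedding through an Easton iteration in two stages, using a master condition or Magidor's master filter method~\cite{Magidor} according to the size of \(\theta\). We instead add one generic function with holes in it, and observe that it stays generic no matter which targets are written into the holes. The same argument gives the stronger tree version \cite[Theorem~41]{Habic}.

Section~\ref{sec:jd}, which can be read on its own, proves the diamond theorem. The original argument first builds a joint sequence of length \(\kappa\), then builds a tree from it, and finds the filters through a lemma on iterated diagonal intersections. We pass from \(\diamondsuit_\kappa\) to the tree in one step, and write down the filter as a limit of restrictions of the club filter, so that its normality is immediate.

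\section{Jointness: functions along branches}
\label{sec:defs}

Let \(\kappa\leq\theta\) be cardinals. A \emph{\(\theta\)-supercompactness embedding} for \(\kappa\) is an elementary embedding \(j\colon V\to M\) with critical point \(\kappa\) such that \(j(\kappa)>\theta\) and \(\funcs{\theta}{M}\subseteq M\). The case \(\theta=\kappa\) corresponds to measurability.

\begin{definition}[\cite{Habic}]
A family \(\langle \ell_s;s\in I\rangle\) of functions \(\ell_s\colon\kappa\to V_\kappa\) is a \emph{\(\theta\)-supercompactness joint Laver sequence} if for every family \(\langle a_s;s\in I\rangle\) of elements of \(H_{\theta^+}\) there is a \(\theta\)-supercompactness embedding \(j\) for \(\kappa\) such that \(j(\ell_s)(\kappa)=a_s\) for all \(s\in I\). Its \emph{length} is \(|I|\).
\end{definition}

The functions in such a family are distinct, so its length is at most \(2^\kappa\). To reach this bound, it is natural to start from a labelling \(D\colon\funcs{<\kappa}{2}\to V_\kappa\) and to put \(\ell_s(\xi)=D(s\rest\xi)\) for \(s\in\funcs{\kappa}{2}\). If \(j\) has critical point \(\kappa\), then \(j(s)\rest\kappa=s\), and so
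\begin{equation}\label{eq:branch}
j(\ell_s)(\kappa)=j(D)(s).
\end{equation}
Our task is therefore to control \(2^\kappa\) many labels on the \(\kappa\)th level of \(j(D)\).

Besides the basic theory of product forcing and of normal fine measures, we use three standard facts (see \cite{Cummings,Kanamori} for background).
\begin{enumerate}
\item[(F1)] A \(\theta\)-supercompact cardinal \(\kappa\) is \(\theta^{<\kappa}\)-supercompact \cite[22.11]{Kanamori}.
\item[(F2)] If \(\P\in H_{\theta^+}\), then every \(\P\)-name for an element of \(H_{\theta^+}\) is forced to equal a name that lies in \(H_{\theta^+}\).
\item[(F3)] If \(j\colon V\to N\) is elementary, \(G\subseteq\P\) is generic over \(V\), and \(G^*\subseteq j(\P)\) is generic over \(N\) with \(j[G]\subseteq G^*\), then \(j\) extends to an elementary embedding \(V[G]\to N[G^*]\) sending \(G\) to \(G^*\).
\end{enumerate}

\section{Long joint Laver sequences for supercompact cardinals}
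\label{sec:sc}

\subsection{Generic functions with holes}

Fix an infinite cardinal \(\theta\), nonempty sets \(X\) and \(Y\), and a symbol \(*\notin Y\). Let \(\A\) be the poset of partial functions from \(X\) to \(Y\) of size at most \(\theta\), ordered by extension. Define \(\A^*\) in the same way with \(Y\cup\{*\}\) in place of \(Y\). Both posets are \({\leq}\theta\)-closed, and we identify their generic filters with total functions on \(X\). The \emph{holes} of \(h\colon X\to Y\cup\{*\}\) are the points at which it takes the value \(*\). A \emph{filling} of \(h\) is a function \(f\colon X\to Y\) that agrees with \(h\) away from the holes.

The next lemma is a forcing counterpart of \cite[Lemma~40]{Habic}, whose proof is credited there to Hamkins. That lemma constructs a similar function over an inner model by a recursion guided by a diamond sequence. For a generic function a density argument is enough.

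\begin{lemma}\label{lem:holes}
If \(h\) is \(\A^*\)-generic over \(V\), then every filling of \(h\) in \(V[h]\) is \(\A\)-generic over \(V\).
\end{lemma}

\begin{proof}
Let \(E\in V\) be dense in \(\A\), and let \(d_0\in\A^*\) force that \(\dot f\) is a filling of the generic function. It suffices to find an extension of \(d_0\) forcing that \(\dot f\) extends an element of \(E\). By closure, choose \(d_0\subseteq d_1\subseteq\cdots\) so that \(d_{n+1}\) decides \(\dot f\rest\dom(d_n)\). Then \(d=\bigcup_n d_n\) forces \(\dot f\rest\dom(d)=e\) for some \(e\in\A\). Pick \(e'\supseteq e\) in \(E\). The condition \(d\cup(e'\setminus e)\) has no holes outside \(\dom(d)\), so it forces \(e'\subseteq\dot f\).
\end{proof}

\subsection{Labelling the tree}

We add the labels with a variant of Woodin's fast function forcing, which Hamkins \cite{HamkinsLottery,HamkinsDiamond} used to add a single Laver function. In our variant the value of the fast function at \(\gamma\) also limits how much of the \(\gamma\)th level a condition may label.

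\begin{definition}\label{def:P}
Let \(\kappa\) be inaccessible. The poset \(\P\) consists of the functions \(p\in V_\kappa\), defined on a set of inaccessible cardinals, such that for every \(\gamma\in\dom(p)\)
\begin{enumerate}
\item[(a)] \(p\rest\gamma\in V_\gamma\), and
\item[(b)] \(p(\gamma)=(\lambda^p_\gamma,d^p_\gamma)\), where \(\lambda^p_\gamma\) is a cardinal \(\lambda\geq\gamma\) and \(d^p_\gamma\) is a partial function from \(\funcs{\gamma}{2}\) to \(H_{\lambda^+}\) of size at most \(\lambda\).
\end{enumerate}
We put \(q\leq p\) if \(\dom(q)\supseteq\dom(p)\), and \(\lambda^q_\gamma=\lambda^p_\gamma\) and \(d^q_\gamma\supseteq d^p_\gamma\) for all \(\gamma\in\dom(p)\).
\end{definition}

From now on \(\A\) and \(\A^*\) are defined from \(X=\funcs{\kappa}{2}\) and \(Y=H_{\theta^+}\).

\begin{lemma}\label{lem:factor}
Let \(j\colon V\to M\) be a \(\theta\)-supercompactness embedding for \(\kappa\), and let \(\B\) be the set of \(q\in j(\P)\) whose domain lies above \(\theta\). Then \(\B\) is \({\leq}\theta\)-closed in \(V\), and
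\[
(p,d,q)\longmapsto p\cup\{(\kappa,(\theta,d))\}\cup q
\]
is an isomorphism of \(\P\times\A\times\B\) with the part of \(j(\P)\) below \(\{(\kappa,(\theta,\emptyset))\}\).
\end{lemma}

\begin{proof}
The models \(V\) and \(M\) have the same \(V_\kappa\) and the same \(H_{\theta^+}\), so we may verify the isomorphism in \(M\). If \(r\leq\{(\kappa,(\theta,\emptyset))\}\), then \(d^r_\kappa\in\A\) by~(b). By~(a), we have \(r\rest\kappa\in\P\), and all points of \(\dom(r)\) above \(\kappa\) are above \(\theta\). Conversely, the displayed union is always a condition, since \(V_\gamma\) contains \(p\) and \((\theta,d)\) whenever \(\gamma>\theta\) is inaccessible.

A descending sequence in \(\B\) of length at most \(\theta\) belongs to \(M\), so we can again work there. Form \(q\) by taking the union of the domains and, at each \(\gamma\), the union of the labellings. Clause~(b) holds because \(\lambda^q_\gamma\geq\gamma>\theta\). If \(\gamma\in\dom(q)\) or \(\gamma=j(\kappa)\), then the restrictions to \(\gamma\) of the given conditions lie in \(V_\gamma\). As \(\gamma>\theta\) is inaccessible, their ranks are bounded below \(\gamma\), and so \(q\rest\gamma\in V_\gamma\). Thus \(q\) is a lower bound in \(\B\).
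\end{proof}

\subsection{Guessing the targets}

We will not construct a generic for the tail \(\B\), but simply force one over \(V\). Forcing over \(V\) with a part of the image poset is a familiar device; it occurs in Woodin's surgery argument (see \cite{Cummings,Cody}) and in \cite[Section~1]{HamkinsLottery}.

\begin{theorem}[Habi\v{c}]\label{thm:sc}
If \(\kappa\) is \(\theta\)-supercompact, then in some forcing extension there is a \(\theta\)-supercompactness joint Laver sequence for \(\kappa\) of length \(2^\kappa\). It can be taken to consist of the functions \(\ell_s(\xi)=D(s\rest\xi)\) for \(s\in I\), where \(D\colon\funcs{<\kappa}{2}\to V_\kappa\) and \(I\subseteq\funcs{\kappa}{2}\).
\end{theorem}

As in \cite{Habic}, the cardinal \(2^\kappa\) is computed in the extension. Our forcing preserves all cardinals in the interval \([\kappa,\theta^+]\), so \(\theta\) keeps its meaning.

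\begin{proof}
Increasing \(\theta\) strengthens the conclusion, so by (F1) we may assume that \(\theta^{<\kappa}=\theta\). Let \(j\colon V\to M\) be the ultrapower by a normal fine measure \(U\) on \(\power_\kappa(\theta)\), and let \(\B\) be as in Lemma~\ref{lem:factor}. Let \(K\times h\times G\) be generic for \(\B\times\A^*\times\P\), and put
\[
V_1=V[K][h],\qquad W=V_1[G].
\]
The symbols \(X,\P,\A,\A^*\) will always denote the ground model objects. By closure, \(V_1\) has no new \(\theta\)-sequences of elements of \(V\). In particular, \(\A\), \(\A^*\), \(H_{\theta^+}\) and \(\power(\P)\) are unchanged in \(V[K]\) and in \(V_1\).

Let \(I\) be the set of holes of \(h\). If \(|X|\leq\theta\) in \(V\), then the constant function \(*\) is a condition, and we take \(h\) to be this function. Otherwise, split \(X\) in \(V\) into \(|X|\) many pieces of size \(\theta^+\), each of which meets \(I\) by density. Either way \(|I|=|X|\) in \(V_1\). Since \(|\P|=\kappa\), the nice \(\P\)-names for subsets of \(\kappa\) all lie in \(V\), where there are \(|X|\) of them. Hence \(|I|=2^\kappa\) in \(W\).

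Let \(L\) be the union of all \(d^p_\gamma\) with \(p\in G\) and \(\gamma\in\dom(p)\). For \(t\in\funcs{<\kappa}{2}\), let \(D(t)=L(t)^G\) if \(L(t)\) is defined and is a \(\P\)-name, and let \(D(t)=\emptyset\) otherwise.

Now let \(\langle a_s;s\in I\rangle\in W\) be a family of targets in \(H_{\theta^+}^W\). Applying (F2) to each entry of a name for this family, we find in \(V_1\) a family of \(\P\)-names \(\tau_s\in H_{\theta^+}\) with \(\tau_s^G=a_s\). Let \(f\in V_1\) be the filling of \(h\) that puts \(\tau_s\) into the hole \(s\). By Lemma~\ref{lem:holes}, applied over \(V[K]\), the function \(f\) is \(\A\)-generic over \(V[K]\). Also \(G\) is generic over \(V_1\supseteq V[K][f]\). So \(G\times f\times K\) is generic over \(V\), and by Lemma~\ref{lem:factor} it generates a \(V\)-generic filter \(G^*\subseteq j(\P)\). Note that \(G^*\in W\) and \(G^*\cap\P=G\).

Since \(V_1\) has no new functions from \(\power_\kappa(\theta)\) into \(V\), the measure \(U\) is still a normal fine measure there, and its ultrapower \(j_1\colon V_1\to N\) extends \(j\). The subsets of \(j(\P)\) in \(N\) are the elements of \(j_1(\power(\P))=j(\power(\P))\), which all belong to \(V\). Therefore \(G^*\) is generic over \(N\). As \(j_1\) fixes each element of \(\P\), (F3) gives an extension
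\[
j^*\colon W\to N[G^*],
\]
definable in \(W\). Any \(\theta\)-sequence of ordinals in \(W\) has a \(\P\)-name of size \(\theta\). This name is in \(N\), so the sequence is in \(N[G]\subseteq N[G^*]\). Thus \(j^*\) is a \(\theta\)-supercompactness embedding of \(W\).

Finally, \(j^*(L)\) is the labelling given by \(G^*\), which on level \(\kappa\) is \(f\). By \eqref{eq:branch}, for every \(s\in I\),
\[
j^*(\ell_s)(\kappa)=j^*(D)(s)=f(s)^{G^*}=\tau_s^{G}=a_s.
\]

As for cardinals, \(V_1\) preserves those up to \(\theta^+\), the poset \(\P\) preserves those above \(\kappa\), and \(\kappa\) is measurable in \(W\).
\end{proof}

\section{Joint diamonds}
\label{sec:jd}

Let \(\kappa\) be regular and uncountable. For ordinary diamonds the place of the embedding is taken by a filter. Call a filter on \(\kappa\) \emph{normal} if it is proper, contains all cobounded sets, and is closed under diagonal intersections. Such a filter contains every club, so its members are stationary. Conversely, if \(T\subseteq\kappa\) is stationary, then
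\[
\mathrm{Club}\rest T=\{Z\subseteq\kappa : T\setminus Z\text{ is nonstationary}\}
\]
is a normal filter.

\begin{definition}[\cite{Habic}]
A \emph{joint \(\diamondsuit_\kappa\)-sequence} of length \(\lambda\) is a sequence \(\langle d_\alpha;\alpha<\lambda\rangle\) of functions on \(\kappa\), with \(d_\alpha(\xi)\subseteq\xi\), such that for every sequence \(\langle a_\alpha;\alpha<\lambda\rangle\) of subsets of \(\kappa\) some normal filter contains all of the sets \(\{\xi<\kappa : d_\alpha(\xi)=a_\alpha\cap\xi\}\).

A \emph{\(\diamondsuit_\kappa\)-tree} is a function \(D\colon\funcs{<\kappa}{2}\to\power(\kappa)\) such that for every family \(\langle a_s;s\in\funcs{\kappa}{2}\rangle\) of subsets of \(\kappa\) some normal filter contains all of the sets
\[
S_s=\{\xi<\kappa : D(s\rest\xi)=a_s\cap\xi\}.
\]
\end{definition}

We keep from \cite{Habic} the idea of guessing \(\kappa\) many branches together with their labels. It is in the tradition of Hausdorff's construction of independent families; compare the normal independent families obtained from \(\diamondsuit_\kappa\) in \cite{Hayut} and \cite[Proposition~4.2]{Benhamou}. What we change is the passage from \(\kappa\) many branches to all of them.

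\begin{theorem}[Habi\v{c}]\label{thm:jd}
For every regular uncountable cardinal \(\kappa\), the following are equivalent.
\begin{enumerate}
\item \(\diamondsuit_\kappa\) holds.
\item There is a joint \(\diamondsuit_\kappa\)-sequence of length \(\kappa\).
\item There is a joint \(\diamondsuit_\kappa\)-sequence of length \(2^\kappa\).
\item There is a \(\diamondsuit_\kappa\)-tree.
\end{enumerate}
\end{theorem}

\begin{proof}
The functions \(d_s(\xi)=D(s\rest\xi)\cap\xi\) show that (4) implies (3), and passing to subsequences gives (2) and then (1). So assume \(\diamondsuit_\kappa\).

Any bijection \(\kappa\times\kappa\times2\to\kappa\) maps \(\xi\times\xi\times 2\) onto \(\xi\) for club many \(\xi\), so a diamond sequence can be used to guess subsets of \(\kappa\times\kappa\times2\). In other words, there are \(t^\xi_i\in\funcs{\xi}{2}\) and \(b^\xi_i\subseteq\xi\), for \(i<\xi<\kappa\), such that for any choice of \(s_i\in\funcs{\kappa}{2}\) and \(c_i\subseteq\kappa\), for \(i<\kappa\), stationarily many \(\xi\) satisfy
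\[
t^\xi_i=s_i\rest\xi\quad\text{and}\quad b^\xi_i=c_i\cap\xi\qquad\text{for all }i<\xi.
\]
For \(t\in\funcs{\xi}{2}\), let \(D(t)=b^\xi_i\), where \(i<\xi\) is least with \(t^\xi_i=t\). If there is no such \(i\), let \(D(t)=\emptyset\).

Fix targets \(\langle a_s;s\in\funcs{\kappa}{2}\rangle\). For a sequence of branches \(\sigma=\langle s_i;i<\kappa\rangle\), with repetitions allowed, let \(T_\sigma\) be the stationary set of \(\xi\) as above for \(c_i=a_{s_i}\), and let \(\F_\sigma=\mathrm{Club}\rest T_\sigma\). Then
\begin{equation}\label{eq:local}
S_s\in\F_\sigma\quad\text{whenever }s\in\ran(\sigma).
\end{equation}
Indeed, let \(i\) be least with \(s_i=s\). Since \(\kappa\) is regular, all large enough \(\xi<\kappa\) satisfy \(i<\xi\) and \(s_k\rest\xi\neq s\rest\xi\) for every \(k<i\). If such a \(\xi\) is in \(T_\sigma\), then \(i\) is least with \(t^\xi_i=s\rest\xi\), so \(D(s\rest\xi)=b^\xi_i=a_s\cap\xi\).

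Now let \(\F\) consist of the sets that belong to \(\F_\sigma\) as soon as \(\sigma\) lists enough branches. Precisely, \(Z\in\F\) if there is a set \(R\subseteq\funcs{\kappa}{2}\) of size at most \(\kappa\), a \emph{witness} for \(Z\), such that
\[
Z\in\F_\sigma\quad\text{for every \(\sigma\) with }R\subseteq\ran(\sigma).
\]
Clearly \(\F\) is closed under supersets and contains the cobounded sets. It does not contain \(\emptyset\), because every such \(R\) is covered by some \(\sigma\). Any \(\kappa\) many members of \(\F\) have a common witness, namely the union of their witnesses. So \(\F\) inherits closure under finite and diagonal intersections from the \(\F_\sigma\), and is a normal filter. By \eqref{eq:local}, each \(S_s\) is in \(\F\), with witness \(\{s\}\). Hence \(D\) is a \(\diamondsuit_\kappa\)-tree.
\end{proof}

The last paragraph shows where ordinary diamonds and Laver diamonds part ways. The limit \(\F\) of a system of normal filters is again a normal filter, but the limit of a system of normal measures need not be an ultrafilter. Accordingly, a measurable cardinal can carry a Laver function without carrying a joint Laver sequence of length \(\kappa^+\) \cite[Theorem~14]{Habic}.

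\end{document}
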